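\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\db}{\overline{d}}
\newcommand{\dv}{d^{V}\!}
\newcommand{\E}{\mathscr{E}}
\newcommand{\R}{\mathbb{R}}
\title{\bf Natural Hamiltonian Formalisms for Higher Order Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We associate a finite dimensional Hamiltonian system with every locally variational field theory, of any order $r$, in $n$ independent variables. The system depends functorially on the Euler-Lagrange form alone, and its Hamilton equations cover the Euler-Lagrange equations, the fibers being pure gauge. Neither regularity nor a global Lagrangian is required. We also determine when such a formalism can be simplified. It can be of de Donder-Weyl type iff $n=1$ or $r=0$, and it can be free from additional gauge variables iff $n=1$ or $r\leq2$.
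\end{abstract}

\section*{Introduction}

Vitagliano \cite{v10}, and independently Campos, de Le\'on, Mart\'in de Diego and Vankerschaver \cite{c09}, extended the Skinner-Rusk formalism to higher order field theories (see also \cite{gv15,pr15}). In \cite{v10} a Lagrangian density subject to a regularity assumption determines a \emph{PD-Hamiltonian system}, i.e., a closed $(n+1)$-form with at most two vertical legs, on a finite dimensional phase space. The main theorem states that, if the highest order Hessian is nondegenerate, the Hamilton equations of this system cover the Euler-Lagrange (EL) equations.

The aim of \cite{v10} is a formalism that depends on the action functional only. It is reached in the following sense: densities differing by a divergence have isomorphic, infinite dimensional, mixed Lagrangian-Hamiltonian systems. However, the isomorphism involves a choice, and the finite dimensional phase space does depend on the density. For instance, the first order densities $0$ and $(u^1_xu^2_y-u^1_yu^2_x)dxdy$ define the same action, and their phase spaces have dimensions $4$ and $8$. Ideally, one would like a finite dimensional formalism for all field theories which 1) depends functorially on the action, so that symmetries of the action act on the phase space, 2) is of PD-Hamiltonian type, and 3) has Hamilton equations isomorphic to the EL equations.

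In this paper we show that 1) can always be achieved, and we find exactly when 2) or 3) can be added to it (Theorem \ref{Main}). Our construction uses only the EL form. It therefore applies to singular theories, and to theories with Wess-Zumino terms, which have no global Lagrangian. For $n\geq2$ it produces a multisymplectic manifold, and the covering theorem of \cite{v10} holds for it with no regularity hypothesis. In general the resulting system has neither property 2) nor property 3), and we prove that this is unavoidable. When $n\geq2$, property 2) fails already for the Monge-Amp\`ere equation, and property 3) can be achieved up to order two and no further.

Several ingredients come from earlier work. Krupkov\'a \cite{k02} proposed to regard closed Lepage $(n+1)$-forms as Hamiltonian systems attached to an EL form, but there are many such forms for a given theory. Lepage forms whose differential depends only on the EL form were built by Krupka and Betounes for first order Lagrangians \cite{k77,b84}. In higher order they were built in a chart by Voicu, Garoiu and Vasian \cite{vgv22}, and from a fixed connection by Saunders \cite{s24}, using Anderson's homotopy operator \cite{a89}. We follow the recursion of \cite{s24}, but we turn the connection into a field, a device familiar from \cite{cg11}. Contact forms are used as Lagrange multipliers as in \cite{g91,v10}. The remaining sources are indicated where they are needed.

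The paper has seven sections. Section \ref{SecNot} fixes the notations, and Section \ref{SecDef} contains the basic definitions and the main theorem. In Sections \ref{SecLep} and \ref{SecHam} we construct the formalism. In Section \ref{SecTwo} we remove the gauge variables for second order equations. Finally, Sections \ref{SecVert} and \ref{SecLeg} are devoted to the two obstructions.

\section{Notations and Conventions}\label{SecNot}

By a bundle we mean a surjective submersion of finite dimensional manifolds. Let $\pi:E\longrightarrow M$ be a bundle, $\dim M=n$, with jet spaces $J^k=J^k\pi$ and jet coordinates $x^i,u^a_I$. Multiindexes are unordered, $Ii$ is $I$ with $i$ appended, and $\mathsf{O}$ is the empty multiindex. We denote by $D_i$ the total derivatives and put $\theta^a_I:=du^a_I-u^a_{Ii}dx^i$, $d^{n-1}x_i:=i_{\partial/\partial x^i}d^nx$. Wedge products, pull-backs along projections and sums over repeated indexes are understood. A comma denotes partial derivatives, and ``vertical'' means vertical over $M$.

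Forms on $J^\infty$ are of finite order. They make up the variational bicomplex $(\Lambda^{p,q},\dv,\db)$, where $p$ is the contact degree and $q$ the horizontal degree \cite{a89,v84}. The $p$-contact component of a form $\varphi$ is $\varphi_p$, and $h(\varphi):=\varphi_0$. A PDE is identified with its infinite prolongation $\E$. Forms on $\E$ are forms on $J^\infty$ modulo the differential ideal generated by the equations and their total derivatives, so that $\E$ need not be smooth.

A \emph{source form of order $\leq r$} is a form $\Delta=\Delta_a\theta^ad^nx$ with $\Delta_a$ functions on $J^r$. It determines the PDE $\E_\Delta:\Delta_a=0$. Integration by parts shows that each element of $\Lambda^{1,n}$ differs from a unique source form by a $\db$-exact form. For a Lagrangian density $\mathscr{L}\in\Lambda^{0,n}$ this gives the EL form $\boldsymbol{E}(\mathscr{L})=\dv\mathscr{L}+\db\vartheta$, and $\vartheta$ is called a \emph{Legendre form}. A source form is \emph{locally variational} if it is locally an EL form. An action $[\mathscr{L}]$ determines $\boldsymbol{E}(\mathscr{L})$, and the converse holds when $E$ is contractible.

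Let $\Delta$ be locally variational. A \emph{presymplectic current} of $\Delta$ is a form $\Omega\in\Lambda^{2,n-1}$ such that $\db\Omega=-\dv\Delta$. Locally one can take $\Omega=\dv\vartheta$. Two currents differ by a $\db$-exact form (see Lemma \ref{Hom}), and their class on $\E_\Delta$ is the presymplectic structure of the covariant phase space. A \emph{closed Lepage form} of $\Delta$ is a closed $(n+1)$-form $\alpha$ on some $J^N$ such that $\alpha_1=\Delta$. In this case $\alpha_2$ is a presymplectic current. Conversely, if $\alpha$ is closed and $\alpha_1$ is a source form, then $\alpha_1$ is locally variational, because locally $\alpha=d\rho$ and $\alpha_1=\boldsymbol{E}(h\rho)$.

\section{Hamiltonian Formulations}\label{SecDef}

Let $P\longrightarrow M$ be a bundle and $\omega$ a closed $(n+1)$-form on $P$. The \emph{Hamilton equations} $\E_\omega$ are the first order equations
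\[
\sigma^\ast(i_X\omega)=0\quad\text{for all vertical vector fields }X
\]
on sections $\sigma$ of $P$. Equivalently, they are the equations $\omega_1=0$. The \emph{vertical degree} of $\omega$ is the largest $k$ such that $i_{X_1}\cdots i_{X_k}\omega\neq0$ for some vertical $X_1,\ldots,X_k$. The PD-Hamiltonian systems of \cite{v10} are those of vertical degree $\leq2$.

\begin{defn}\label{DefForm}
A \emph{Hamiltonian formulation} of a locally variational source form $\Delta$ is a bundle $P\longrightarrow E$ with a closed $(n+1)$-form $\omega$, such that:
\begin{itemize}
\item[(H1)] The projection induces a surjection $\kappa:\E_\omega\longrightarrow\E_\Delta$. Every point of $\E_\omega$ has a neighborhood isomorphic, as a PDE over $\E_\Delta$, to an open subset of $\E_\Delta\times_MJ^\infty W$, for some trivial vector bundle $W$ over $M$.
\item[(H2)] On $\E_\omega$, the form $\omega_2$ differs locally from a presymplectic current of $\Delta$ by a $\db$-exact form.
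\end{itemize}
The formulation is \emph{gauge free} if $\kappa$ is an isomorphism.
\end{defn}

Condition (H1) says that $\kappa$ is a covering whose additional variables are arbitrary functions, i.e., pure gauge. Condition (H2) says that $\omega$ induces the correct presymplectic structure. The system attached in \cite{v10} to a regular Lagrangian satisfies both conditions (Remark \ref{RemV}).

\begin{defn}
A \emph{natural Hamiltonian formalism of order $r$ in dimension $n$} assigns a Hamiltonian formulation $(P,\omega)$ to each pair $(\pi,\Delta)$, where $\pi$ has an $n$-dimensional base and $\Delta$ is locally variational of order $\leq r$. It also lifts each isomorphism of such pairs (covering any diffeomorphism of the bases) to an isomorphism of the formulations. The lifts are compatible with compositions, and smooth families lift to smooth families.
\end{defn}

\begin{thm}\label{Main}
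Let $n\geq1$ and $r\geq0$.
\begin{enumerate}
\item There exists a natural Hamiltonian formalism of order $r$ in dimension $n$. Its phase space depends only on $\pi$ and $r$. The form $\omega$ depends affinely and locally on $\Delta$, and is nondegenerate if $n\geq2$. Every solution of $\E_\Delta$ lifts, on its whole domain, to a solution of $\E_\omega$.
\item A natural formalism consisting of PD-Hamiltonian systems exists iff $n=1$ or $r=0$. In all other cases, every natural formalism contains forms of the maximal vertical degree $n+1$.
\item A gauge free natural formalism exists iff $n=1$ or $r\leq2$.
\end{enumerate}
\end{thm}

Taking for $r$ the order of $\Delta$ in part 1, we get a formulation that depends on $\Delta$ alone. The counterexamples in parts 2 and 3 have contractible $E$ and global Lagrangians. Hence they also apply to formalisms defined only for global actions.

\section{Closed Lepage Forms}\label{SecLep}

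Let $C\longrightarrow M$ be the affine bundle whose sections are the torsion free linear connections on $M$. For a fixed connection, the following lemma is due to Anderson \cite[Theorem 5.56]{a89}. We need a connection that depends on the fields, so we give a proof.

\begin{lem}\label{Hom}
Let $F\longrightarrow M$ be a bundle, $\nabla:F\longrightarrow C$ a bundle map, and $p\geq1$. Let $Z^{p,q}\subset\Lambda^{p,q}(J^\infty F)$ consist of the $\db$-closed forms if $q<n$, and of the locally $\db$-exact forms if $q=n$. Then $Z^{p,0}=0$, and for $q\geq1$ there are local, $\R$-linear operators $H:Z^{p,q}\longrightarrow\Lambda^{p,q-1}$ with $\db H=\mathrm{id}$. They commute with isomorphisms of pairs $(F,\nabla)$. The order of $H\eta$ is bounded in terms of $n$ and the order of $\eta$.
\end{lem}

\begin{pf}
Let $u^A$ be fiber coordinates on $F$. Contraction with evolutionary vector fields turns $\eta\in\Lambda^{p,q}$ into a total differential operator
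\[
\widehat\eta(\phi):=(D_I\phi^A)\,i_{\partial/\partial u^A_I}\eta\in\Lambda^{p-1,q}.
\]
Conversely, an operator $G(\phi)=(D_I\phi^A)z^I_A$ determines the form $G^\flat:=\theta^A_Iz_A^I$. Both constructions are intrinsic, and
\[
\widehat{\db\eta}=-\db\circ\widehat\eta,\qquad(\widehat\eta)^\flat=p\eta,\qquad(\db\circ G)^\flat=-\db G^\flat.
\]
It is therefore enough to write $\widehat\eta=\db\circ B$ in a canonical way, and to put $H\eta:=-B^\flat/p$.

Let $G$ have order $\leq k$ and values in $\Lambda^{p-1,q}$. Its symbol $\sigma=\sigma_k(G)$ is a homogeneous polynomial of degree $k$ in a covector $\xi=\xi_idx^i$, and $\sigma_{k+1}(\db\circ G)=\xi\sigma$. The operator $\iota:=i_{D_j}\partial/\partial\xi_j$ satisfies
\begin{equation}\label{Kos}
\iota(\xi\sigma)+\xi\,\iota\sigma=(k+n-q)\sigma.
\end{equation}
Let $\nabla_i$ be the covariant total derivative, which acts by the Lie derivative along $D_i$ on contact forms and through $\nabla$ on tensor indexes of $M$. For a symbol $b=b^{i_1\cdots i_l}\xi_{i_1}\cdots\xi_{i_l}$ with symmetric coefficients, put
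\[
Q(b)(\phi):=\nabla_{i_1}\cdots\nabla_{i_l}\big(b^{i_1\cdots i_l}(\phi)\big).
\]
This is an intrinsically defined operator with symbol $b$. If $\xi\sigma=0$ and $k+n-q>0$, then (\ref{Kos}) shows that
\begin{equation}\label{Red}
G-\db\circ Q\big(\iota\sigma/(k+n-q)\big)
\end{equation}
has order $\leq k-1$. For $k=0$ this means that it vanishes.

Apply this reduction repeatedly to $\widehat\eta$, $\eta\in Z^{p,q}$. If $q<n$, each remainder is $\db$-closed, so that $\xi\sigma=0$ at each step and we end with zero. For $q=0$ nothing is ever subtracted, whence $\eta=0$. If $q=n$, then $\xi\sigma=0$ automatically, and we end with a remainder $G_0$ of order zero, locally of the form $\db\circ G'$. Whenever $G'$ has order $\leq k$, we have $\xi\sigma_k(G')=\sigma_{k+1}(G_0)=0$. Thus (\ref{Red}) reduces $G'$ to zero without changing $\db\circ G'$, and $G_0=0$.

In both cases $\widehat\eta=\db\circ B$, where $B$ is the sum of the operators $Q(\cdots)$ that were used. Since (\ref{Red}) leaves $G$ unchanged when $\sigma=0$, the operator $B$ does not depend on the initial bound $k$, and is linear in $\eta$. There are at most $k+1$ steps, each involving at most $k$ differentiations. This gives the bound on the order.
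\end{pf}

\begin{prop}\label{Lep}
There is an integer $N=N(n,r)\geq1$ with the following property. Let $F:=E\times_MC$. Every locally variational source form $\Delta$ of order $\leq r$ on $E$ determines a closed Lepage form $\alpha_\Delta$, on $J^NF$, of the pull-back of $\Delta$. The assignment is linear, local and compatible with bundle isomorphisms. If $n=1$, the same holds with $F:=E$.
\end{prop}

\begin{pf}
Apply Lemma \ref{Hom} to the projection $\nabla:F\longrightarrow C$, and put
\[
\alpha_1:=\Delta,\qquad\alpha_{p+1}:=-H\dv\alpha_p\quad(1\leq p\leq n).
\]
This is legitimate. Indeed $\dv\Delta$ is locally $\db$-exact, and for $p\geq2$ we have $\db\dv\alpha_p=-\dv\db\alpha_p=\dv\dv\alpha_{p-1}=0$. The same identity shows that $\dv\alpha_{n+1}\in Z^{n+2,0}=0$. So $\alpha_\Delta:=\sum_p\alpha_p$ is closed. Its other properties follow from those of $H$.

If $n=1$, use $F=E$ and any fixed connection. The result does not depend on the connection, because $\db$ is injective on $\Lambda^{2,0}$.
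\end{pf}

\section{Hamiltonian Formalism}\label{SecHam}

Let $F$ be either $E$ or $E\times_MC$, with fiber coordinates $u^A$, and let $N\geq1$. Denote by $P_N\longrightarrow J^NF$ the vector bundle of $n$-covectors on $J^NF$ that have vertical degree $\leq1$ and vanish on the tangent spaces to all holonomic sections. Its tautological form is
\[
\Theta=\sum_{|I|\leq N}p_A^{I.i}du^A_Id^{n-1}x_i-\sum_{|I|<N}p_A^{I.i}u^A_{Ii}d^nx,
\]
where the momenta are subject to
\begin{equation}\label{Top}
s_A^I=0\quad\text{for }|I|=N+1,\qquad s_A^I:=\sum_{Jj=I}p_A^{J.j}.
\end{equation}
We put $s_A^{\mathsf O}:=0$. In the language of \cite{v10}, $P_N$ is the phase space of the zero Lagrangian, regarded as a Lagrangian of order $N+1$. Let $P'_N\subset P_N$ be the subbundle of covectors horizontal over $J^{N-1}F$. It is given by $p_A^{I.i}=0$ for $|I|=N$.

\begin{prop}\label{Phase}
Let $\alpha$ be a closed Lepage form, on $J^NF$, of the pull-back of $\Delta$. Put $\omega:=d\Theta+\alpha$.
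\begin{enumerate}
\item Both $(P_N,\omega)$ and $(P'_N,\omega)$ are Hamiltonian formulations of $\Delta$.
\item If $F=E$, and $n=1$ or $N=1$, then $(P'_N,\omega)$ is gauge free.
\item If $n\geq2$, then $\omega$ is nondegenerate on $P_N$.
\end{enumerate}
\end{prop}

\begin{pf}
A covector $\rho$ in a fiber of $P_N$ or $P'_N$ determines a tangent vector $Z_\rho$ to that fiber, and $i_{Z_\rho}\omega=\rho$. The corresponding Hamilton equations are
\begin{equation}\label{Hol}
u^A_{I},_i=u^A_{Ii},\qquad|I|<N,
\end{equation}
together with, in the case of $P_N$, the differential consequences $u^A_{Ji},_j=u^A_{Jj},_i$, $|J|=N-1$. Thus solutions project to holonomic sections of $J^NF$. Along such sections only $\alpha_1=\Delta$ contributes to $i_X\alpha$. The remaining Hamilton equations are then
\begin{align}
p_A^{I.i},_i+s_A^I&=0,\qquad1\leq|I|\leq N,\label{Mom}\\
p_A^{\mathsf{O}.i},_i&=\Delta_A,\label{Last}
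\end{align}
where $\Delta_A=0$ for the coordinates on $C$.

Let $\mathscr{Y}$ be the PDE defined by (\ref{Hol}) and (\ref{Mom}). Using (\ref{Mom}) repeatedly, and then (\ref{Top}), we get on $\mathscr{Y}$
\[
p_A^{\mathsf{O}.i},_i=\sum_{|I|=1}s^I_A,_I=-\sum_{|I|=2}s^I_A,_I=\cdots=\pm\sum_{|I|=N+1}s^I_A,_I=0.
\]
Hence $\E_\omega$ is defined in $\mathscr{Y}$ by the equations $\Delta_a=0$.

For each $k$, the linear map $(p_A^{J.j})_{|J|=k}\longmapsto(s^I_A)_{|I|=k+1}$ is onto. Complete the $s^I_A$ to a system of linear coordinates on the momenta by means of further variables $w$. Equations (\ref{Mom}), read from the longest multiindexes downwards, express all the $s_A^I$ as linear combinations of derivatives of the $w$, and impose nothing else. So, over a chart, $\mathscr{Y}$ is the infinite jet space of the free variables $u^A,w$. This proves (H1). The above linear map is bijective if $n=1$ or $k=0$. Thus no variables $w$ occur under the hypotheses of statement 2, which is therefore proved.

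On $\mathscr{Y}$ the form $\Theta$ equals $\vartheta:=p_A^{I.i}\theta^A_Id^{n-1}x_i$, and
\[
\db\vartheta=-(p_A^{I.i},_i+s_A^I)\theta_I^Ad^nx=0.
\]
By Lemma \ref{Hom}, locally $\vartheta=\db\nu$ (with $\nu=0$ if $n=1$). So $\omega_2=\alpha_2-\db\dv\nu$, and (H2) follows.

Finally, let $n\geq2$ and $i_X\omega=0$ at a point of $P_N$. Let $\overline{X}$ be the projection of $X$ to $J^NF$. Contracting with $Z_\rho$ we find $i_{\overline X}\rho=0$ for every $\rho$ in the fiber. The choices $\rho=\theta^A_Id^{n-1}x_i$, $|I|<N$, give $\theta_I^A(\overline X)=0$ and $dx^j(\overline X)=0$. The choices
\[
\rho=du^A_{Ji}d^{n-1}x_j-du^A_{Jj}d^{n-1}x_i,\qquad|J|=N-1,\quad i\neq j,
\]
then give $\overline X=0$. Thus $X=Z_\rho$ for some $\rho$, and $\rho=i_X\omega=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Main}, part 1]
Take $F=E\times_MC$ and $(P_N,d\Theta+\alpha_\Delta)$, with $N$ and $\alpha_\Delta$ as in Proposition \ref{Lep}. Bundle isomorphisms lift canonically to $C$, to $J^NF$ and to $P_N$, and the lifts preserve $\Theta$. A solution of $\E_\Delta$ is lifted by choosing any connection on $M$ and setting all momenta equal to zero.
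\end{pf}

\begin{rem}\label{RemV}
For a regular Lagrangian $Ld^nx$ of order $l+1$, the Hamilton equations of \cite{v10} are isomorphic to the holonomy conditions together with $p_a^{I.i},_i+s_a^I=\partial L/\partial u^a_I$, where only momenta with $|I|\leq l$ occur \cite[Section 8]{v10}. Subtract from the momenta the coefficients of a local Legendre form $\vartheta_0$ involving only the $\theta^a_I$ with $|I|\leq l$. This gives (\ref{Hol})--(\ref{Last}) for $P'_{l+1}$, and the potential of the PD-Hamiltonian system becomes $Ld^nx+\vartheta_0+\vartheta$. The above proof then shows that (H1) and (H2) hold.
\end{rem}

\section{Second Order Source Forms}\label{SecTwo}

We now show that no connection is needed when $r\leq2$. On $J^1$ we use the coframe $dx^i$, $\theta^a$, $\psi^a_i:=du^a_i$. Let $\overline\iota_i$, $\iota_a$, $\iota_a^i$ be the contractions with the vectors of the dual frame, which are $D_i^0:=\partial/\partial x^i+u^a_i\partial/\partial u^a$, $\partial/\partial u^a$ and $\partial/\partial u_i^a$. Put
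\[
S^i:=\theta^a\iota_a^i,\qquad T_a:=\iota_a^i\overline\iota_i,\qquad K:=S^i\overline\iota_i=\theta^aT_a.
\]
The operator $K$ depends on the chart. On the other hand, $\theta^a\otimes\partial/\partial u^a_i\otimes\partial/\partial x^i$ is the canonical vertical tensor of $J^1$. Hence
\begin{equation}\label{Khat}
\widehat K:=\theta^a\iota_a^i\,i_{D_i}=K+u^b_{ij}\theta^a\iota_a^i\iota_b^j
\end{equation}
is an intrinsic operator from forms on $J^1$ to forms on $J^2$.

\begin{thm}\label{Two}
A locally variational source form $\Delta$ of order $\leq2$ has a unique closed Lepage form $\alpha$ on $J^1$ that lies in the ideal generated by the $\theta^a$ and satisfies $\widehat K\alpha=0$.
\end{thm}

This normalization is known for first order Lagrangians \cite{gp98}, where it gives the differential of the Krupka-Betounes form. The case of one dependent variable is also known \cite{bgg03}. Our proof for general systems uses an algebraic Hodge theory in the manner of Kostant, and the following lemma. Recall that $h$ acts by $\psi^a_i\longmapsto u^a_{ij}dx^j$. For $\xi=\xi_idx^i$ put $\iota_a(\xi):=\xi_i\iota^i_a$.

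\begin{lem}\label{Alg}
Let $\varphi$ be a form in $dx^i,\psi^a_i$ with constant coefficients, such that $T_a\varphi=0$ for all $a$. Then $\varphi=0$ in each of the following cases:
\begin{enumerate}
\item $\varphi$ has degree $n$ and $h(\varphi)=0$;
\item $\varphi$ has degree $n+1$ and $h\big(\xi\,\iota_b(\xi)\iota_a(\xi)\varphi\big)=0$ for all $\xi,a,b$.
\end{enumerate}
\end{lem}

\begin{pf}
We can assume $\varphi$ homogeneous, of degree $q$ in the $dx^i$ and $k$ in the $\psi_i^a$. Let $m$ be the fiber dimension of $E$. The hypotheses are invariant under $GL_n\times GL_m$. We use two classical facts. First, $\wedge^k(U\otimes V)=\bigoplus_{|\lambda|=k}S_\lambda U\otimes S_{\lambda'}V$. Second, for $\dim U=n$, the traceless part of $\wedge^qU^\ast\otimes S_\lambda U$ is irreducible if $\lambda$ has at most $n-q$ rows, and is zero otherwise \cite{k89}. So the common kernel of the $T_a$ is a sum of pairwise non-isomorphic irreducible modules, generated by
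\[
\varphi_\lambda:=dx^{n-q+1}\cdots dx^n\prod_{(i,a)\in\lambda}\psi^a_i.
\]
Here $\lambda$ is a Young diagram with $k$ boxes, at most $n-q$ rows and at most $m$ columns. It is enough to check that no $\varphi_\lambda$ satisfies condition 1 or 2.

Let $R$ be a set of pairs $(i,a)$, and $J$ a set of indexes with $|J|=|R|$. We claim that $\det(u^a_{ij})_{(i,a)\in R,\,j\in J}$ is a nonzero polynomial in the symmetric matrices $u^a$. Indeed, its Laplace expansion is a sum of products of minors, one for each matrix $u^a$. Every minor of a generic symmetric matrix is nonzero, and different products have different weights under the scalings $u^a_{ij}\longmapsto t_{ai}t_{aj}u^a_{ij}$.

In case 1, $h(\varphi_\lambda)$ is $\pm d^nx$ times such a determinant, with $R=\lambda$ and $J=\{1,\ldots,k\}$. In case 2, $\lambda$ has at most $k-1$ rows, so that its first row has length $\lambda_1\geq2$. Take $\xi=dx^1$, $a=\lambda_1$, $b=\lambda_1-1$. We get again such a determinant, with $R=\lambda\setminus\{(1,a),(1,b)\}$ and $J=\{2,\ldots,k-1\}$.
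\end{pf}

\begin{pf}[Proof of Theorem \ref{Two}]
We first work in a chart with convex fibers containing $u=0$. Let $q,s,k$ be the degrees in $dx^i,\theta^a,\psi_i^a$, and let $\varphi^{(s)}$ be the component of $\varphi$ of degree $s$ in the $\theta^a$. Write $d=\delta+d'$, where $\delta:=dx^i\psi^a_i\iota_a$ and $d'$ differentiates the coefficients. Declare the monomials to be orthonormal. Then $\delta=\sum_idx^i(S^i)^\ast$, $K=\delta^\ast$, and $[S^j,(S^i)^\ast]=\delta_i^js-\psi_i^a\iota_a^j$. Consequently
\begin{align}
\square:=\delta K+K\delta&=\sum_iS^i(S^i)^\ast-\sum_{i,j}dx^i\overline\iota_j[S^j,(S^i)^\ast]\nonumber\\
&=\sum_i(S^i)^\ast S^i+\sum_aT_a^\ast T_a+(n-q)s-k.\label{Box}
\end{align}
On $(n+1)$-forms, $(n-q)s-k=(s-1)(s+k)$. In particular, $\square$ is invertible there for $s\geq2$. Moreover,
\[
B:=d'K+Kd'=\theta^a\big(\iota_a^iD_i^0-\overline\iota_i\,\partial/\partial u^a_i\big),
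\]
where the derivatives act on the coefficients.

\emph{Step 1: uniqueness in the chart.} Let $\alpha$ be a closed $(n+1)$-form with $\alpha^{(0)}=0$ and $K\alpha=0$. Then $(\square+B)\alpha=0$, that is,
\begin{equation}\label{Rec}
\square\alpha^{(1)}=0,\qquad\alpha^{(s+1)}=-\square^{-1}B\alpha^{(s)}\quad(s\geq1).
\end{equation}
Write $\alpha^{(1)}=\theta^a\Psi_a$. By (\ref{Box}), $S^i\alpha^{(1)}=0$ and $T_b\Psi_a=0$. Since $\alpha_1=\theta^ah(\Psi_a)$, Lemma \ref{Alg} shows that $\alpha_1$ determines $\alpha^{(1)}$. By (\ref{Rec}), it determines $\alpha$.

\emph{Step 2: such an $\alpha$ satisfies $\widehat K\alpha=0$.} Let $\mathscr{G}$ be the common kernel of the operators $\iota_a^i\iota_b^j+\iota_a^j\iota_b^i$. The equation $S^i\alpha^{(1)}=0$ says that $\iota_b^i\Psi_a$ is symmetric in $a,b$. Hence $\iota_c^j\iota_b^i\Psi_a$ is symmetric both in $a,b$ and in $a,c$. It is then symmetric in $b,c$, and so skew in $i,j$. This means that $\alpha^{(1)}\in\mathscr{G}$.

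The operator $B$ commutes with all the $\iota_a^i\iota_b^j$, so it preserves $\mathscr{G}$. Next,
\[
\sum_i(S^i)^\ast S^i=\sum_{a,b}(\iota_a\theta^b)(\psi^a_i\iota^i_b),\qquad\sum_aT_a^\ast T_a=\sum_{i,j}(dx^i\overline\iota_j)(\psi^a_i\iota_a^j).
\]
The second factors generate the action of $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ on the $\psi^a_i$, which preserves $\mathscr{G}$. The first factors do not involve the $\psi^a_i$. So $\square$ preserves $\mathscr{G}$, and so does its inverse. By (\ref{Rec}), $\alpha\in\mathscr{G}$. Now (\ref{Khat}) gives $\widehat K\alpha=K\alpha=0$.

\emph{Step 3: existence in the chart.} The linearization $A^{ij}_{ab}D_iD_j+A^i_{ab}D_i+A_{ab}$ of $\Delta$, with $A^{ij}_{ab}=A^{ji}_{ab}$, is self-adjoint. Therefore $2D_jA^{ij}_{ab}=A^i_{ab}+A^i_{ba}$, and $D_jA_{ab}^{ij}$ contains no third derivatives. It follows that, at each fixed point of $J^1$, $\Delta_a$ is a null Lagrangian as a function of the second derivatives alone.

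By a theorem of Ball, Currie and Olver \cite{bco81}, every such null Lagrangian is an affine combination of minors of the Jacobian matrix of the functions $u^b_i$. The same is then true for the Vainberg-Tonti Lagrangian
\[
L:=u^a\int_0^1\Delta_a(x,tu,tu_i,tu_{ij})\,dt,
\]
whose EL form is $\Delta$. So $Ld^nx=h(\rho)$ for some $n$-form $\rho$ on $J^1$.

The exterior algebra is the direct sum of $\operatorname{im}\delta$ and $\ker K$. For $s=0,1,\ldots$ in turn, subtract from $\rho$ a form $\eta$ of degree $s+1$ in the $\theta^a$ such that $(d\rho)^{(s)}-\delta\eta\in\ker K$. This changes neither $h(\rho)$ nor the lower components of $d\rho$. After finitely many steps, $\alpha:=d\rho$ satisfies $K\alpha=0$, and $\alpha_1-\Delta$ is $\db$-exact.

With $\alpha^{(1)}=\theta^a\Psi_a$ we have $\alpha_1=\theta^ah(\Psi_a)+\theta_i^ah(\iota_a^i\alpha^{(0)})$. Integration by parts gives
\[
\Delta_ad^nx=h(\Psi_a)-D_ih(\iota_a^i\alpha^{(0)}).
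\]
The third derivatives on the right must cancel. Evaluating the corresponding terms at $u^b_{ijk}=v^b\xi_i\xi_j\xi_k$, we get $h(\xi\,\iota_b(\xi)\iota_a(\xi)\alpha^{(0)})=0$. Also, $K\alpha^{(0)}=0$ means $T_a\alpha^{(0)}=0$. By Lemma \ref{Alg}, $\alpha^{(0)}=0$. Therefore $\alpha_1=\Delta$.

Steps 2 and 3 give local forms with all the required properties, which are intrinsic. Setting $u^b_{ij}=0$ in (\ref{Khat}), we see that $\widehat K\alpha=0$ implies $K\alpha=0$ in every chart. By Step 1, the local forms are unique and agree on overlaps.
\end{pf}

\section{The Vertical Degree}\label{SecVert}

We say that $\E_\Delta$ is \emph{normal} at a point if, near that point and in suitable coordinates, it is equivalent to a system $\partial_n^{k_a}u^a=f^a$ whose right hand sides contain fewer than $k_b$ derivatives of each $u^b$ with respect to $x^n$.

The obstruction below is the Lie algebra cocycle that appears in the theory of homotopy moment maps \cite{cfrz16}, and in the description of Galileons as Wess-Zumino terms \cite{ghjt12}. We show that it takes the same value in all Hamiltonian formulations.

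\begin{prop}\label{Cocycle}
Let $n\geq2$, and let $\alpha$ be a closed Lepage form of $\Delta$. Let $V_0,\ldots,V_n$ be commuting vertical vector fields on $E$ whose prolongations preserve $\alpha$. Let $(P,\omega)$ be a Hamiltonian formulation of $\Delta$, and suppose that the $V_\mu$ lift to commuting vector fields $X_\mu$ on $P$ preserving $\omega$. Then
\[
\omega(X_0,\ldots,X_n)=\alpha(V_0,\ldots,V_n)
\]
at every point of $\E_\omega$ lying over a normal point of $\E_\Delta$.
\end{prop}

\begin{pf}
We work with germs of forms at such a point. First we check that
\begin{equation}\label{TwoLine}
\db\text{ is exact at }\Lambda^{p,q}(\E_\omega)\text{ for }p\geq1,\ q\leq n-2.
\end{equation}
This is a case of Vinogradov's two line theorem \cite{v84}. By normality and (H1), $\E_\omega$ is locally a jet space in the variables $x^1,\ldots,x^{n-1}$, with $x^n$ as a parameter. Its dependent variables are the $\partial_n^ku^a$, $k<k_a$, and all the $x^n$-derivatives of the gauge variables. Each form involves finitely many of them. By Lemma \ref{Hom}, $\db':=\sum_{i<n}dx^iD_i$ is exact in horizontal degree $<n-1$ on forms free from $dx^n$. Now let $\varphi=\varphi'+dx^n\varphi''$ be $\db$-closed, with $q\leq n-2$. Then $\db'\varphi'=0$, so we can remove $\varphi'$ by subtracting a $\db$-exact form. After that, $\db'\varphi''=0$, and we can remove $dx^n\varphi''$ as well. This proves (\ref{TwoLine}).

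Let $\mathscr{F}^j$ be the space of $j$-forms on $\E_\omega$ with contact degree $\geq2$. If $j\leq n$, every closed element of $\mathscr{F}^j$ belongs to $d\mathscr{F}^{j-1}$. Indeed, its component of lowest contact degree is $\db$-closed, so it can be removed by (\ref{TwoLine}), and we can iterate. The closed form $\gamma:=\omega-\kappa^\ast\alpha$ lies in $\mathscr{F}^{n+1}$, and $\gamma_2$ is $\db$-exact by (H2). The same argument gives $\gamma\in d\mathscr{F}^n$.

The prolongations of the $X_\mu$ are tangent to $\E_\omega$, commute, and preserve $\gamma$ and the $\mathscr{F}^j$. Introduce odd constants $c^0,\ldots,c^n$, and put $\iota:=c^\mu i_{X_\mu}$, $\ell:=c^\mu L_{X_\mu}$. Then
\[
\ell^2=0,\quad d\ell+\ell d=0,\quad[d,\iota]=-\ell,\quad[\iota,\ell]=0,\quad\ell\gamma=0.
\]
We can therefore solve successively $d\beta_0=\gamma$ and $d\beta_{k+1}=-\ell\beta_k$, with $\beta_k$ of degree $k$ in the $c^\mu$ and with coefficients in $\mathscr{F}^{n-k}$. The process stops because $\mathscr{F}^1=0$. So $\gamma=(d+\ell)\beta$, where $\beta:=\sum_k\beta_k$. It follows that
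\[
e^{-\iota}\gamma=e^{-\iota}(d+\ell)\beta=d(e^{-\iota}\beta).
\]
The right hand side has no component of form degree zero. On the left, that component is $\pm c^0\cdots c^n\gamma(X_0,\ldots,X_n)$.
\end{pf}

\begin{exmp}\label{ExOne}
Let $n\geq2$ and $E=\R^n\times\R^{2n+2}$, with fiber coordinates $u^\mu,v_\mu$, $\mu=0,\ldots,n$. The form
\[
\alpha:=du^\mu dv_\mu dx^1\cdots dx^{n-1}+du^0\cdots du^n
\]
is a closed Lepage form of the first order source form $\Delta:=\alpha_1$. The equations are $\partial_nu^\mu=0$ and $\partial_nv_\mu=\pm\det(\partial_iu^\nu)_{\nu\neq\mu}$. They are equivalent to $\partial_nu^\mu=\partial_nv_\mu=0$, so $\E_\Delta$ is normal. The translations $V_\mu=\partial/\partial u^\mu$ preserve $\alpha$, and $\alpha(V_0,\ldots,V_n)=1$.
\end{exmp}

\begin{exmp}
Let $n\geq2$, $E=\R^n\times\R$, and consider the Monge-Amp\`ere equation $\det(u_{ij})=1$. It is normal at the points where $(u_{ij})$ is the identity. A closed Lepage form of $\Delta=(\det(u_{ij})-1)\theta d^nx$ is
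\[
\alpha:=\theta\,du_1\cdots du_n-\theta d^nx.
\]
It is preserved by the group $u\longmapsto u+t_0+t_ix^i$, whose generators satisfy $\alpha(V_0,\ldots,V_n)=1$. Thus this group of symmetries of the action cannot act smoothly on any PD-Hamiltonian formulation, compatibly with its action on $E$.
\end{exmp}

\begin{pf}[Proof of Theorem \ref{Main}, part 2]
If $n=1$, every $2$-form has vertical degree $\leq2$. If $r=0$, then $\Delta$ is itself a closed form on $E$, of vertical degree $\leq1$, and we can take $(P,\omega)=(E,\Delta)$.

Let $n\geq2$ and $r\geq1$. A natural formalism lifts the translations in Example \ref{ExOne} to a smooth action of $\R^{n+1}$ on $P$ preserving $\omega$. The generators $X_\mu$ are vertical. By Proposition \ref{Cocycle}, $\omega(X_0,\ldots,X_n)=1$ somewhere.
\end{pf}

\section{The Legendre Transform}\label{SecLeg}

A \emph{Legendre transform} for a Hamiltonian formulation is a morphism of PDEs $\lambda:\E_\Delta\longrightarrow\E_\omega$ such that $\kappa\circ\lambda=\mathrm{id}$. Third order Lagrangians are known to have no natural Poincar\'e-Cartan form \cite{hk83}. We show that a related obstruction survives on the solutions of a specific theory, whichever phase space is used.

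Let $M=\R^n$, $n\geq2$. The fields are a function $v$, and a linear map $w$ from $3$-jets of functions modulo constants to $n$-forms. Their pairing is the Lagrangian density
\begin{equation}\label{Lag}
\mathscr{L}=(w^iv_i+w^{ij}v_{ij}+w^{ijk}v_{ijk})\,d^nx,
\end{equation}
where the components of $w$ are symmetric and all indexes are summed independently. By construction, $\mathscr{L}$ is invariant under all diffeomorphisms of $M$. Its EL form $\Delta$ has order $3$, and $\E_\Delta$ is the linear system $dv=0$, $d\Phi(w)=0$, where
\[
\Phi(w):=\Phi^id^{n-1}x_i,\qquad\Phi^i:=w^i-w^{ij},_j+w^{ijk},_{jk}.
\]

\begin{prop}\label{NoLeg}
Let $\Omega$ be a presymplectic current of (\ref{Lag}). No form $\Omega'\in\Lambda^{2,n-1}(\E_\Delta)$ that differs locally from $\Omega$ by a $\db$-exact form is invariant under all diffeomorphisms of $M$.
\end{prop}

\begin{pf}
Suppose that $\Omega'$ is such an invariant form. Evaluate it, along the zero solution, on the solutions $(v,w)=(1,0)$ and $(0,w)$ of the linearized equations. The result is an $(n-1)$-form $A(w)=A^id^{n-1}x_i$, given by a linear differential operator on the local solutions of $d\Phi(w)=0$. Diffeomorphisms fix the zero solution and the solution $(1,0)$, so they commute with $A$.

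Integrating by parts, we find a Legendre form equal to $\pm\Phi^i\dv v\,d^{n-1}x_i$ plus terms containing $\dv v_I$, $|I|\geq1$. Therefore, after changing the sign of $A$ if necessary,
\begin{equation}\label{AF}
A(w)=\Phi(w)+d\beta(w)
\end{equation}
in a neighborhood of the origin, for some linear differential operator $\beta$.

The value of $A(w)$ at the origin is a $GL_n$-equivariant linear function of a finite jet of $w$. By complete reducibility, it extends equivariantly from jets of solutions to all jets. A nonzero equivariant map $S^k\R^n\otimes S^j(\R^n)^\ast\longrightarrow\R^n$ exists only for $j=k-1$, and is then a multiple of the contraction. Using translation invariance, we get
\[
A^i=c_1w^i-c_2w^{ij},_j+c_3w^{ijk},_{jk}
\]
with constants $c_1,c_2,c_3$.

Choose $w^{ij}$ and $w^{ijk}$ arbitrarily, and $w^i$ so that $\Phi(w)=0$. By (\ref{AF}), $A(w)$ is closed, and this forces $c_1=c_2=c_3$. Next choose $w^{ij}=w^{ijk}=0$ and $w^i=x^i/|x|^n$, away from the origin. Integrating (\ref{AF}) over a small sphere gives $c_1=1$. So $A=\Phi$, and $\Phi$ commutes with diffeomorphisms on solutions.

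Put $y:=x^2$, and let $w$ have the single nonzero component $w^{222}=y$. Then $\Phi(w)=0$. Apply the volume preserving diffeomorphism $\tilde x^1=x^1+y^2$, $\tilde x^j=x^j$ for $j>1$. We have
\[
y\,\partial_2^3=y(\tilde\partial_2+2y\tilde\partial_1)^3=y\,\tilde\partial_2^3+6y^2\,\tilde\partial_1\tilde\partial_2^2+6y\,\tilde\partial_1\tilde\partial_2+\cdots,
\]
where the omitted terms contain $\tilde\partial_1^2$. The components of the transformed field $\tilde w$ depend on $y$ only, and $\tilde w^1=0$, $\tilde w^{12}=3y$, $\tilde w^{122}=2y^2$. Thus $\Phi^1(\tilde w)=-3+4\neq0$, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Main}, part 3]
If $n=1$, apply statement 2 of Proposition \ref{Phase} to the form of Proposition \ref{Lep} with $F=E$. If $r\leq2$, apply it to the form of Theorem \ref{Two}, with $N=1$. The latter form is natural because it is uniquely characterized by intrinsic conditions.

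Let $n\geq2$ and $r\geq3$, and let $(P,\omega)$ be the formulation of (\ref{Lag}) in a natural formalism. Diffeomorphisms of $M$ act on $\E_\omega$, preserve $\omega_2$, and commute with $\kappa$. If $\lambda$ were an equivariant Legendre transform, then by (H2) the form $\lambda^\ast\omega_2$ would contradict Proposition \ref{NoLeg}. So there is no equivariant Legendre transform. In particular, $\kappa$ is not an isomorphism.
\end{pf}

\section*{Conclusions}

Every locally variational field theory has a finite dimensional Hamiltonian formulation that depends functorially on its EL form, and whose Hamilton equations differ from the EL equations only by arbitrary functions. For $n\geq2$, naturality requires forms of vertical degree $n+1$ as soon as $r\geq1$, and it requires gauge variables exactly when $r\geq3$. In the latter case no natural Legendre transform exists either. We have not tried to minimize the jet order $N(n,r)$ or the number of gauge variables.

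\end{document}
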